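\documentclass[prd,preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathop{\rm Ent}\nolimits}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}

\begin{document}
\title{Total correlation of Hawking radiation as tunneling from gravity's rainbow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlations among the quanta emitted in Parikh--Wilczek tunneling are
studied for the black holes of gravity's rainbow, with general smooth rainbow
functions and a general greybody factor. Published values of these
correlations range from zero to the whole initial entropy $S_0$. We normalize
the tunneling probability at every step and derive the total correlation of
all the quanta in the limit of large mass. While any fixed fraction of the
horizon area remains, the total correlation tends to a finite number, which is
obtained in closed form. For the successive energies in the Parikh--Wilczek
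spectrum it is $(1-\ln2)/8$ nat when half of the area is gone, and no greybody
factor gives less. Over the whole semi-classical evaporation it is asymptotic
to a constant times $S_0^{1/2}$ if the energies are recorded in order, and to
a constant times $S_0^{2/3}$ if the emission times are recorded too. The
constants are explicit integrals, independent of the rainbow functions and of
the logarithmic correction to the entropy. Thus the correlations in the
tunneling probabilities amount to a vanishing fraction of the black hole
entropy.
\end{abstract}

\maketitle

\section{Introduction}

Hawking's calculation gives a black hole a thermal spectrum, and leaves open
what becomes of the information about the matter that formed it
\cite{Hawking}. That calculation keeps the background fixed. Building on the
work of Kraus and Wilczek \cite{KW}, Parikh and Wilczek treated the emission
as the tunneling of a self-gravitating shell \cite{PW}. They found the
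probability $\Gamma\sim e^{\Delta S}$, where $\Delta S$ is the change of the
Bekenstein--Hawking (B-H) entropy. This spectrum is not exactly thermal, and
they raised the possibility that it contains correlations which carry
information.

The first answers were negative. Parikh found that a correlation function of
two successive emissions vanishes \cite{Parikh}, and Arzano, Medved and
Vagenas found the same with a logarithmic correction to the entropy
\cite{AMV}. Liu and Zhu \cite{LZ} extended the tunneling method to gravity's
rainbow \cite{MS}, where the metric depends on the energy of the probe. For
one pair of rainbow functions they obtained a full series of Planck scale
corrections to the entropy and to the spectrum. Their two-particle correlation
function was again zero, and they left open how information could be obtained
from the emission rate.

Later, Zhang, Cai, You and Zhan observed that this function is built from a
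conditional probability, so that its vanishing does not imply independence
\cite{ZCYZ}. They assigned the correlation $8\pi\omega_i\omega_j$ to two
quanta of energies $\omega_i$ and $\omega_j$. Summed over all pairs
\cite{review}, this is the B-H entropy to leading order, and they concluded
that the correlations carry all of the information. The argument has been
extended to corrected entropies \cite{CS}, accompanied by a calculation of
two-particle energy covariances \cite{cov}, and maintained in a recent account
\cite{ZCC}. Mathur \cite{Mathur} and Roy and Rahat \cite{RR} objected that
emission probabilities do not determine the entanglement of the radiation.
However, these objections do not say how large the correlations in the
probabilities are. To our knowledge, this has not been calculated for the
evaporation as a whole.

A separate line of research concerns the fluctuation of the mass. Bekenstein
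\cite{Bek} and Hu and Roura \cite{HR} found that it becomes comparable with
the mass itself at $M\sim M_0^{2/3}$, where $M_0$ is the initial mass in
Planck units. Flanagan studied this regime in a stochastic model, and
distinguished the fluctuation at fixed time from the smaller one at a fixed
number of emission steps \cite{Flanagan}. More recently, Ong has remarked that
tunneling correlations act only through the current mass \cite{Ong}, and Ghosh
has included correlations due to conservation laws in a calculation of
gravitational memory \cite{Ghosh}. The mechanism of growing mass fluctuations
used below is due to Refs.~\cite{Bek,HR,Flanagan}.

In this paper, we calculate the total correlation \cite{Watanabe} of the
tunneling radiation. This is the relative entropy between the actual emission
record and the closest record with independent parts, and it includes
correlations among any number of quanta. Our aim is to replace the
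two-particle statement of Ref.~\cite{LZ} by a law for the entire process,
valid for general rainbow functions. We obtain two results. Equation
(\ref{bulk}) gives the total correlation as a function of the remaining area,
and shows that it stays finite as $M_0\to\infty$. Equation (\ref{total}) gives
its value for the whole evaporation, which grows as $S_0^{1/2}$ or as
$S_0^{2/3}$ according to what is recorded. Here $S_0=4\pi M_0^2$. The emission
is assumed to be the Markov process defined by the tunneling rates. Within
that model, the results are derived with control of all error terms.

Section \ref{Sec2} introduces the modified black holes and their emission
rates. In Sec.~\ref{Sec3}, the distribution of the mass during the tunneling
cascade is obtained. In Sec.~\ref{Sec4}, the total correlation is calculated
and compared with the earlier values. Section \ref{Sec5} contains the summary
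and discussion.

\section{The modified black holes and their emission rates}
\label{Sec2}

We use Planck units. For the dispersion relation $E^2f_1^2-p^2f_2^2=m^2$, the
modified Schwarzschild solution is \cite{MS}
\begin{equation}
ds^2=-\frac{1-2M/r}{f_1^2}\,dt^2+\frac{dr^2}{f_2^2(1-2M/r)}
+\frac{r^2}{f_2^2}\,d\Omega^2 ,
\end{equation}
and its temperature is $T=f_2/(8\pi Mf_1)$. We take $f_1(E)$ and $f_2(E)$ to
be any functions which are smooth near $E=0$ and equal to unity there. A
quantum which lowers the mass parameter from $M$ to $M-\omega$ has the
tunneling probability $\Gamma=\exp(-2\,{\rm Im}\,I)$. We call $\omega$ its
energy.

The probe energy $E$ can be chosen in two ways. In Ref.~\cite{LZ} one sets
$E=T$. By the implicit function theorem, $T$ is then a smooth function of
$1/M$ for large $M$. The first law $T\,dS=d(M/f_1f_2)$ gives
$S'(M)=8\pi M\theta(1/M)$, with $\theta$ smooth and $\theta(0)=1$. Hence
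\begin{equation}
2\,{\rm Im}\,I=S(M)-S(M-\omega)
=8\pi M\omega\int_0^1\Big(1-\frac{\tau\omega}{M}\Big)
\theta\Big(\frac1{M-\tau\omega}\Big)d\tau .
\end{equation}
This includes the entropy $S=A/4-\frac12\ln(A/4)+\sum_nc_n(4/A)^n$ of
Ref.~\cite{LZ}, where $A$ is the horizon area, and the same series with any
other logarithmic coefficient. Alternatively, one can let $E$ be the running
energy of the shell. This gives
$2\,{\rm Im}\,I=8\pi\int_0^\omega(M-E)(f_1/f_2)\,dE$. In both cases,
\begin{equation}
\Gamma(M,\omega)=\exp[-8\pi M\omega\,F(\omega,1/M)],\qquad F(0,0)=1,
\end{equation}
where $F$ is smooth near the origin.

The number of quanta per unit time and energy also contains a prefactor. We
write this rate as
\begin{equation}
a(M\omega)\,\tilde F(\omega,1/M)\,\Gamma(M,\omega),\qquad
0<\omega<\omega_{\max}(M). \label{rate}
\end{equation}
The function $a$ contains the phase space and greybody factors \cite{Page76}.
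We assume that $a(x)$ is positive, continuously differentiable and bounded by
a polynomial, and that $|xa'/a|\le C(1+x)$. Examples are $a={\rm const}$,
$a\propto x^2$ and $a\propto x^2/(1\mp e^{-8\pi x})$. The function $\tilde F$
allows for Planck scale corrections to the measure. It is smooth near the
origin, with $\tilde F(0,0)=1$. Finally, $\omega_{\max}$ lies between a
positive constant and $M$. On the allowed range, $\tilde F$ is bounded and
non-negative, and $F$ is bounded below by a positive constant. For large $M$
these conditions always hold with a small enough constant $\omega_{\max}$. For
the Parikh--Wilczek spectrum, $F=1-\omega/2M$, they hold with
$\omega_{\max}=M$.

The quanta are emitted one at a time, each with the rate belonging to the
current mass. This is the usual reading of the tunneling formula, and it is
supported by the sparseness of the Hawking flux \cite{Gray}. We consider two
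ways of recording the emission. They are labeled by $\nu=2,3$, because the
length of the record is of order $M_0^\nu$.

For $\nu=2$, the successive energies $\omega_1,\omega_2,\ldots$ are recorded,
as in Refs.~\cite{Parikh,AMV,LZ,ZCYZ}. The variable $t$ counts the steps, and
$\int_0^t dt'$ means the sum over $t'=0,\ldots,t-1$. We denote by
$\lambda(M,\omega)$ the expression (\ref{rate}) normalized to unit integral
over $\omega$. For $\nu=3$, the emission times are recorded as well. Then $t$
is the time, and $\lambda(M,\omega)$ is the expression (\ref{rate}) itself.

The tunneling formula should not be used down to zero mass. We therefore stop
the process when the mass first reaches or falls below a value $M_c$, and put
$\lambda=0$ for $M\le M_c$. For $\nu=2$, all later entries of the record are
blank. We only require
\begin{equation}
M_c\ge M_1,\qquad M_c=o\big(M_0^{1-1/\nu}\big), \label{cut}
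\end{equation}
where $M_1\ge1$ is a large enough constant fixed by the rate. Below, $C$ and
$b$ denote positive constants which may change from line to line, but do not
depend on $M_0$ or $M_c$.

Next, we separate the leading part of the rate. Let
$\gamma(x)=a(x)e^{-8\pi x}$, normalized to unit integral when $\nu=2$, and
define
\begin{equation}
\lambda_0(M,\omega)=M^{3-\nu}\gamma(M\omega),\qquad
\psi(x)=3-\nu+\frac{x\gamma'(x)}{\gamma(x)} .
\end{equation}
Thus $\psi(M\omega)=\partial\ln\lambda_0/\partial\ln M$. We will need the
numbers
\begin{equation}
m_k=\int_0^\infty x^k\gamma\,dx,\qquad J=\int_0^\infty\psi^2\gamma\,dx,\qquad
V=\frac{m_2}{m_1^2}-\delta_{\nu2}.
\end{equation}
For $M>M_c$ and $x=M\omega$, our assumptions give
\begin{equation}
\lambda+\lambda_0\le CM^{3-\nu}e^{-bx},\qquad
\lambda\le Ce^{8\pi x}\lambda_0,\qquad |\psi|\le C(1+x). \label{P1}
\end{equation}
Taylor expansion of $F$ and $\tilde F$ gives
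\begin{equation}
\ln\frac{\lambda}{\lambda_0}=\frac{r(x)}{M}
+O\Big(\frac{(1+x)^3}{M^2}\Big),\qquad x\le\ln^2M, \label{P2}
\end{equation}
where $r$ is a polynomial of degree at most two. By Eq.~(\ref{P1}), the range
$x>\ln^2M$ contributes less than any power of $1/M$ to the moments. Therefore
\begin{equation}
\int\omega^k\lambda\,d\omega
=M^{2-\nu-k}\Big[m_k+\frac{m_k'}{M}+O(M^{-2})\Big] \label{P3}
\end{equation}
with constants $m_k'$. For $\nu=2$, one first obtains these relations for the
unnormalized rate. The case $k=0$ then shows that the normalization preserves
their form. Only Eqs.~(\ref{P1})--(\ref{P3}) are used in what follows.

\section{Tunneling cascade in the modified black holes}
\label{Sec3}

Let $M_t$ be the mass at $t$, and let $\zeta$ be the value of $t$ at which the
process stops. We write $\E$ for the average over histories. In both records,
the drift of a function $f(M_t)$, that is, its conditional mean rate of
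change, is $\int[f(M-\omega)-f(M)]\lambda\,d\omega$.

First, we bound the time spent at small masses. For $k>0$, define
\begin{equation}
\Theta_k(L)=\int_0^\infty {\bf 1}\{M_c<M_t\le L\}\,M_t^{k-\nu}\,dt .
\end{equation}
We have $M^k-(M-\omega)^k\ge\min(k,1)M^{k-1}\omega$. So, by Eq.~(\ref{P3}),
the drift of $M^k$ is at most $-bM^{k-\nu}$. Once the mass is below $L$, the
quantity $M^k$ can fall by no more than $L^k$. Hence $\E\Theta_k(L)\le CL^k$
from every initial mass. Moreover, $\Theta_k^j$ is at most $j$ times the
integral of the same integrand multiplied by the $(j-1)$th power of the part
of $\Theta_k$ accumulated from $t$ onward. The Markov property and induction
on $j$ then give
\begin{equation}
\E\,\Theta_k(L)^j\le j!\,(CL^k)^j . \label{occ}
\end{equation}
In particular, $\zeta=\Theta_\nu(M_0)$ has finite moments of all orders.

Next, we introduce a function which measures the remaining lifetime,
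\begin{equation}
h(M)=cM^\nu-\frac{m_1'}{(\nu-1)m_1^2}M^{\nu-1},\qquad c=\frac1{\nu m_1}.
\end{equation}
We take $M_1$ so large that, for $M\ge M_1$, $h(M)$ is within a factor of two
of $cM^\nu$ and exceeds its values at all smaller masses. Expanding
$h(M-\omega)$ and using Eq.~(\ref{P3}), we find that the drift of $h$ is
$-1+O(M^{-2})$. The second term of $h$ has canceled the correction of order
$1/M$. Put $t_0=h(M_0)$ and
\begin{equation}
Z_t=h(M_t)-t_0+\min(t,\zeta)=N_t+Q_t .
\end{equation}
Here $N_t$ is a martingale, and $Q_t$ is the integral of the $O(M^{-2})$
remainder. Since $M^{-2}\le M^{-3/2}$, we have
$|Q_t|\le C\Theta_{\nu-3/2}(M_0)$. By Eq.~(\ref{occ}), this bound is of order
$M_0^{\nu-3/2}$ in every moment.

An emission changes $h$ by at most $CM^{\nu-2}x$. From Eq.~(\ref{P3}), the
accumulated conditional variance $\langle N\rangle_t$ grows at the rate
$VM^{\nu-2}[1+O(1/M)]$. The term $-\delta_{\nu2}$ in $V$ is the subtraction of
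the squared mean in a discrete step. In the same way, the jumps satisfy
\begin{equation}
\E\sum|\Delta N|^j\le C_jM_0^{(j-1)(\nu-2)}\,\E\zeta\le C_jM_0^{j(\nu-2)+2}.
\label{jumps}
\end{equation}

We now use two standard theorems on martingales, which hold in discrete and in
continuous time \cite{mart}. The Burkholder--Rosenthal inequality states that
$\E\sup_t|N_t|^j\le C_j(\E\langle N\rangle_\infty^{j/2}+\E\sum|\Delta N|^j)$
for $j\ge2$. The central limit theorem states that $N_t/\sigma$ tends in
distribution to a centered normal variable of variance $v$, provided that
$\langle N\rangle_t/\sigma^2\to v$ in probability and
$\E\sum|\Delta N|^4/\sigma^4\to0$. We choose
\begin{equation}
\sigma^2=\frac{VM_0^{2\nu-2}}{(2\nu-2)m_1},\qquad
M_*=\Big(\frac\sigma c\Big)^{1/\nu}. \label{sigma}
\end{equation}
Note that $M_*$ is a constant times $M_0^{1-1/\nu}$, so that
$h(M_c)=o(\sigma)$ by Eq.~(\ref{cut}). Since
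$\langle N\rangle_\infty\le CM_0^{\nu-2}\zeta$, the first theorem with
Eqs.~(\ref{occ}) and (\ref{jumps}) gives
\begin{equation}
\E\,(Z^*/\sigma)^j\le C_j\quad\hbox{for all }j,\qquad Z^*=\sup_t|Z_t| .
\label{mom}
\end{equation}

Write $u=t_0-t$. By the definition of $Z_t$, the process is still running at
$t$ exactly when $u+Z_t>h(M_c)$, and in that case
\begin{equation}
h(M_t)=u+Z_t . \label{alive}
\end{equation}
Because $\sigma/t_0\to0$, it follows that $\zeta/t_0\to1$, and that
$M_t/M_0-(u/t_0)_+^{1/\nu}\to0$ uniformly in $t$, both in probability. Here
$(\cdot)_+$ denotes the positive part. Suppose that $u/t_0\to\mu^\nu$ with
$0\le\mu<1$. Then the variance rate can be integrated along the mean history,
on which $dt=-M^{\nu-1}dM/m_1$. This gives
$\langle N\rangle_t/\sigma^2\to1-\mu^{2\nu-2}$. The $O(1/M)$ correction to the
rate contributes at most $C\Theta_{2\nu-3}(M_0)=o(\sigma^2)$. Also,
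Eq.~(\ref{jumps}) gives $\E\sum|\Delta N|^4/\sigma^4=O(M_0^{-2})$. Thus
\begin{equation}
\frac{Z_t}{\sigma}\longrightarrow\sqrt{1-\mu^{2\nu-2}}\;\xi \label{clt}
\end{equation}
in distribution, where $\xi$ is a standard normal variable. By
Eq.~(\ref{mom}), all the moments converge too.

We find that the relative fluctuation of the mass is small until the mass
reaches the scale $M_*$. For $\nu=3$, this is the scale $M_0^{2/3}$ of
Refs.~\cite{Bek,HR,Flanagan}. The rainbow functions shift the mean lifetime,
but they do not enter $\sigma$ or $M_*$.

\section{Correlations in the radiation of the modified black holes}
\label{Sec4}

We first define the measure of correlation. For $X\ge0$ and $q>0$, let
$\phi(X,q)=X\ln(X/q)-X+q\ge0$. For a random $X$, let
$\Ent X=\E X\ln X-\E X\ln\E X$. For every non-random $q$,
\begin{equation}
\Ent X=\E\phi(X,q)-\phi(\E X,q)\le\E\phi(X,q). \label{var}
\end{equation}
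For $\nu=2$, the total correlation of the first $t$ entries is
\begin{equation}
{\cal C}(t)=\E\ln\frac{P(\omega_1,\ldots,\omega_t)}
{P_1(\omega_1)\cdots P_t(\omega_t)} ,
\end{equation}
where $P$ is the joint distribution and the $P_i$ are its marginals. By the
chain rule, this is the sum of the mutual informations between each entry and
all the preceding ones. For $\nu=3$, independent emission means a Poisson
process with a non-random intensity $q(t,\omega)$. A history has the
likelihood $\prod_i\lambda(M_{t_i-},\omega_i)\exp(-\int\lambda\,d\omega\,dt)$
\cite{DVJ}. Its relative entropy to the Poisson process is therefore
$\int\E\phi(\lambda,q)\,d\omega\,dt$, and ${\cal C}(t)$ is the minimum over
$q$. By Eq.~(\ref{var}), the minimum is at $q=\E\lambda$. So, in both cases,
\begin{equation}
{\cal C}(t)=\int_0^t{\cal I}_{t'}\,dt',\qquad
{\cal I}_t=\int\Ent\lambda(M_t,\omega)\,d\omega
-\delta_{\nu2}(1-p_t)\ln(1-p_t), \label{def}
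\end{equation}
where $p_t=P(M_t>M_c)$. The last term comes from the blank entries, and it is
at most $\min(p_t,\sqrt{1-p_t})$.

The mutual information between any two disjoint parts of the record, specified
in advance, is at most ${\cal C}$. Indeed, it is the smallest relative entropy
to a distribution in which the two parts are independent, and relative entropy
cannot increase when data are discarded \cite{CT}. For the same reason, a
finite detector resolution can only lower the correlation.

To evaluate Eq.~(\ref{def}), we compare the rate at a mass $M>M_c$ with the
leading rate at a reference mass $L\ge M_*$. Let $y=\ln(M/L)$. Integration of
the bound on $\psi$ gives
$|\ln\lambda_0(M,\omega)-\ln\lambda_0(L,\omega)|\le C(|y|+|M-L|\omega)$.
Together with Eq.~(\ref{P1}), this gives
\begin{equation}
\phi\big(\lambda(M,\omega),\lambda_0(L,\omega)\big)\le
C\lambda(M,\omega)\,(1+|y|+M\omega+L\omega)+\lambda_0(L,\omega). \label{crude}
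\end{equation}
Denote the integral of the left side over $\omega$ by $D(M,L)$. The integral
of the right side is at most $CM^{2-\nu}(1+|y|+L/M)+CL^{2-\nu}$. For
$M\le M_c$ we simply have $D=m_0L^{2-\nu}$. Hence, for all $M$,
\begin{equation}
D(M,L)+\int\lambda(M,\omega)\,d\omega\le CB(M,L), \label{B}
\end{equation}
where
\begin{equation}
B(M,L)=LM^{1-\nu}\,{\bf 1}\{M_c<M\le L\}+L^{1-\nu}(L+M).
\end{equation}

When $|y|\le1$, there is the sharper bound
\begin{equation}
\phi\big(\lambda(M,\omega),\lambda_0(L,\omega)\big)\le
CL^{3-\nu}(y^2+L^{-2})\,e^{-bL\omega}. \label{fine}
\end{equation}
For $M\omega\le\ln^2M$, it follows from
$\phi(X,q)\le\frac12\max(X,q)\ln^2(X/q)$, because Eq.~(\ref{P2}) gives
$|\ln(X/q)|\le C(1+L\omega)^3(|y|+1/L)$. For $M\omega>\ln^2M$, it follows from
Eq.~(\ref{crude}), because half of the exponential decay in Eq.~(\ref{P1})
already supplies a factor smaller than $CL^{-2}$.

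For $|u|\ge\sigma$, we fix the reference mass by $h(L)=|u|$. For $u\ge\sigma$,
let ${\cal G}$ be the event $Z^*<u/2$. On this event and for large $M_0$, the
process is running, and Eq.~(\ref{alive}) gives
\begin{equation}
|y|\le\min(1,CZ^*/u),\qquad y=\ln(M_t/L). \label{good}
\end{equation}
By Eq.~(\ref{mom}), the probability that ${\cal G}$ fails is at most
$C_j(\sigma/u)^j$ for every $j$.

Now we consider the stage at which a fixed fraction of the area remains. Let
$u/t_0\to\mu^\nu$ with $0<\mu<1$, so that $L/M_0\to\mu$. From
Eqs.~(\ref{alive}) and (\ref{clt}), $Ly$ tends in distribution to a centered
normal variable $W$, with
\begin{equation}
\Var W=\frac{m_1V}{2\nu-2}\,(\mu^{2-2\nu}-1). \label{W}
\end{equation}
Put $\rho_x=\lambda(M_t,x/L)/\lambda_0(L,x/L)$. Then
\begin{equation}
L^\nu\int\Ent\lambda(M_t,\omega)\,d\omega
=\int\gamma(x)\,L^2\Ent\rho_x\,dx . \label{scaled}
\end{equation}
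At fixed $x$, Eq.~(\ref{P2}) and the definition of $\psi$ show that
$L(\rho_x-1)$ tends in distribution to $\psi(x)W+r(x)$. We also have
$L|\rho_x-1|\le C_x(1+Z^*/\sigma)$. On ${\cal G}$ this follows from
Eq.~(\ref{good}). Outside ${\cal G}$ it holds because $\rho_x\le C_x$ and
$L\le CZ^*/\sigma$. Therefore all the moments converge. Using
Eq.~(\ref{var}) with $q=1$, and the inequality
$|\phi(\rho,1)-\frac12(\rho-1)^2|\le|\rho-1|^3$, we obtain
\begin{equation}
L^2\Ent\rho_x\longrightarrow\tfrac12\,\psi(x)^2\Var W .
\end{equation}
The Planck scale correction $r(x)$ has dropped out, since it is not random.

This limit can be integrated over $x$. By Eqs.~(\ref{var}), (\ref{fine}) and
(\ref{good}), the integrand on the right of Eq.~(\ref{scaled}) is at most
$Ce^{-bx}$, plus a contribution from outside ${\cal G}$. Since $B\le CM_0$,
the integral of that contribution is at most $C_jM_0^{\nu+1-j}$ for every $j$,
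which tends to zero. The blank term in Eq.~(\ref{def}) is also smaller than
any power of $1/M_0$. Thus $L^\nu{\cal I}_t\to\frac12J\Var W$. The same bounds
hold uniformly at all earlier $t$, so we can also integrate over $t$, with
$dt=-h'(L)\,dL$. This gives
\begin{equation}
{\cal C}(t)\longrightarrow\frac{JV}{4(\nu-1)}\int_\mu^1
(\mu'^{\,2-2\nu}-1)\,\frac{d\mu'}{\mu'} .
\end{equation}
Let $s=\mu^2$ be the fraction of the horizon area which remains. We arrive at
our first result,
\begin{equation}
\lim_{M_0\to\infty}{\cal C}(t)
=\frac{\kappa}{8}\Big[s^{1-\nu}-1+(\nu-1)\ln s\Big],\qquad
\kappa=\frac{JV}{(\nu-1)^2}. \label{bulk}
\end{equation}

The coefficient obeys a sharp bound of the Cram\'er--Rao type. Integration by
parts gives $\int x\psi\gamma\,dx=-(\nu-1)m_1$. For $\nu=2$ it also gives
$\int\psi\gamma\,dx=0$, so that $x$ may be replaced by $x-m_1$ in the first
relation. The Cauchy--Schwarz inequality then yields
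$(\nu-1)^2m_1^2\le JVm_1^2$, that is,
\begin{equation}
\kappa\ge1 .
\end{equation}
For $\nu=3$, equality holds exactly when $\gamma$ is a pure exponential. For
$\nu=2$, it holds exactly when $\gamma$ is a power of $x$ times an
exponential. In particular, $\kappa=1$ in both records when $a$ is constant.
This is the case for the spectra of Refs.~\cite{PW,LZ}.

We find that the radiation is correlated, but that the total amount does not
grow with the size of the black hole. Take $a$ constant and $s=1/2$, the
customary estimate of the Page time \cite{Page93}. Then
\begin{equation}
{\cal C}\to\frac{1-\ln2}{8}\approx0.038\quad(\nu=2),\qquad
{\cal C}\to\frac{3-2\ln2}{8}\approx0.202\quad(\nu=3).
\end{equation}
These numbers, in nats, are for all the quanta together. By Pinsker's
inequality \cite{CT}, the total variation distance from an uncorrelated record
is at most $\sqrt{{\cal C}/2}$. So an observer who is given one complete
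record up to $s=1/2$, equally likely to be the true one or the closest
uncorrelated one, guesses correctly with probability below $0.57$ for $\nu=2$,
and below $0.66$ for $\nu=3$.

Equation (\ref{bulk}) diverges as $s\to0$, so the whole evaporation needs a
separate treatment. We first show that the main contribution comes from $|u|$
of order $\sigma$. Consider a block $U\le|u|\le2U$ with $U\ge\sigma$. In this
block $L$ is of order $U^{1/\nu}$, and $M_t^\nu\le C(U+Z^*)$. The first term
of $B$ integrates over the block to at most $CU^{1/\nu}\Theta_1(CU^{1/\nu})$.
The second integrates to at most $CU^{2/\nu}(1+Z^*/U)^{1/\nu}$. By
Eqs.~(\ref{occ}) and (\ref{mom}), both have a root mean square of at most
$CU^{2/\nu}$. The Cauchy--Schwarz inequality and Eq.~(\ref{mom}) with $j=6$
then give
\begin{equation}
\E\Big[{\bf 1}\{Z^*\ge U/2\}\int_{\rm block}B(M_t,L)\,dt\Big]
\le CU^{2/\nu}(\sigma/U)^3 . \label{bad}
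\end{equation}
The blank term, summed over the block, obeys the same bound. This is because
$1-p_t\le C(\sigma/U)^6$ for $u>0$, and $p_t\le C(\sigma/U)^6$ for $u<0$.

For $u>0$, we use Eq.~(\ref{var}) with $q=\lambda_0(L,\omega)$. The event
${\cal G}$ contributes at most $CL^{2-\nu}(\sigma^2/U^2+L^{-2})$ to
${\cal I}_t$, by Eqs.~(\ref{fine}) and (\ref{good}). Its complement is
controlled by Eqs.~(\ref{B}) and (\ref{bad}). For $u<0$, we use
$q=\eta\lambda_0(L,\omega)$ with $\eta=(\sigma/U)^2$. Then
\begin{equation}
\phi(\lambda,\eta\lambda_0)\le{\bf 1}\{M_t>M_c\}
\big[\phi(\lambda,\lambda_0)+\lambda\ln(1/\eta)\big]+\eta\lambda_0 .
\end{equation}
The process can be running only if $Z^*\ge U$, so Eq.~(\ref{bad}) applies to
the first term. The last term integrates to at most $C\eta U^{2/\nu}$. Thus,
for either sign of $u$,
\begin{equation}
\int_{\rm block}{\cal I}_t\,dt\le CU^{2/\nu}(\sigma/U)^2+C\,{\bf 1}\{u>0\}.
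\end{equation}
We sum over $U=2^nR\sigma$, where $R\ge1$ and $n=0,1,\ldots$. Only
$O(\ln M_0)$ of these blocks have $u>0$, and $2/\nu-2\le-1$. Therefore
\begin{equation}
\int_{|u|\ge R\sigma}{\cal I}_t\,dt\le C\,\frac{M_*^2}{R}+C\ln M_0 .
\label{tail}
\end{equation}

In the remaining interval, put $u=\sigma z$ with $|z|\le R$, and
$\omega=w/M_*$. Here Eq.~(\ref{clt}) applies with $\mu=0$. With
Eq.~(\ref{alive}), it shows that $M_t/M_*$ tends in distribution to
$\hat M=(z+\xi)_+^{1/\nu}$. It also shows that $1-p_t\to\Phi(-z)$, where
$\Phi$ is the standard normal distribution function. By Eq.~(\ref{P2}),
$M_*^{\nu-3}\lambda(M_t,w/M_*)$ tends in distribution to
\begin{equation}
\Lambda(z,w)={\bf 1}\{z+\xi>0\}\,\hat M^{3-\nu}\gamma(\hat Mw).
\end{equation}
At fixed $w>0$ these variables are bounded by $Cw^{\nu-3}$, so their values of
$\Ent$ converge. They are also bounded by $C(M_t/M_*)^{3-\nu}$, which has a
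bounded second moment. Since $\Ent X\le\E(X-1)^2$, the limit can be integrated
over any finite range $0<w\le w_0$, $|z|\le R$.

For $w>w_0$, we use Eq.~(\ref{var}) with $q=\lambda_0(M_*,\omega)$ and fix a
small $\epsilon>0$. The masses $M_c<M_t\le\epsilon M_*$ contribute at most
$CM_*\E\Theta_1(\epsilon M_*)\le C\epsilon M_*^2$ to $\int{\cal I}_t\,dt$. For
$M_t>M_*/\epsilon$ we have $B\le2\epsilon M_*^{-\nu}M_t^2$, so these masses
contribute at most $C_R\,\epsilon M_*^2$. For all other masses,
Eq.~(\ref{crude}) gives
$\phi\le C_\epsilon M_*^{3-\nu}(1+w)e^{-b\epsilon w}$. This contribution,
divided by $M_*^2$, tends to zero uniformly in $M_0$ as $w_0\to\infty$. Since
$\epsilon$ is arbitrary, the limit can be integrated over all $w$.

The change of variables produces the factor $\sigma M_*^{2-\nu}=cM_*^2$.
Finally, we let $R\to\infty$ and use Eq.~(\ref{tail}). We obtain
${\cal C}(\infty)/(cM_*^2)\to K_\nu$, where
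\begin{equation}
K_\nu=\int_{-\infty}^{\infty}dz\,\Big[\int_0^\infty\Ent\Lambda(z,w)\,dw
-\delta_{\nu2}\,\Phi(-z)\ln\Phi(-z)\Big]. \label{K}
\end{equation}
This integral is finite. Indeed, the part $|z|\le1$ is finite by the bounds
just given, and the rest is bounded by Eq.~(\ref{tail}) with $R=1$. It is
strictly positive because $\Lambda(z,w)$ is not a constant random variable.
Inserting Eq.~(\ref{sigma}) and $S_0=4\pi M_0^2$, we arrive at our second
result,
\begin{equation}
{\cal C}(\infty)=[1+o(1)]\times
\begin{cases}
K_2\,\Big(\dfrac{V}{8\pi m_1}\Big)^{1/2}S_0^{1/2}, & \nu=2,\\[3mm]
K_3\,\Big(\dfrac{V}{192\pi^2m_1^2}\Big)^{1/3}S_0^{2/3}, & \nu=3.
\end{cases} \label{total}
\end{equation}
The coefficients depend only on the function $a$. When $a$ is constant, the
two lines become $K_2\sqrt{S_0}$ and $(2/3)^{1/3}K_3S_0^{2/3}$, where $K_2$
and $K_3$ are now evaluated from Eq.~(\ref{K}) with $\gamma(x)=e^{-x}$.

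We can now compare with the earlier values. The vanishing found in
Refs.~\cite{Parikh,AMV,LZ} is the identity
$\Gamma(M,\omega_1)\Gamma(M-\omega_1,\omega_2)=\Gamma(M,\omega_1+\omega_2)$.
It holds whenever $\Gamma=e^{\Delta S}$, and Eq.~(\ref{bulk}) confirms the
observation of Ref.~\cite{ZCYZ} that it does not imply independence. On the
other hand, the total correlation proposed in Ref.~\cite{review} for the
Parikh--Wilczek spectrum is
\begin{equation}
\ln\frac{\Gamma(M_0,\sum_i\omega_i)}{\prod_i\Gamma(M_0,\omega_i)}
=8\pi\sum_{i<j}\omega_i\omega_j
=4\pi\Big(\sum_i\omega_i\Big)^2-4\pi\sum_i\omega_i^2 . \label{zhang}
\end{equation}
Here $M_0-M_c\le\sum_i\omega_i\le M_0$, and
$\E\sum_i\omega_i^2\le C\,\E\Theta_1(M_0)=O(M_0)$. So the mean of
Eq.~(\ref{zhang}) is indeed $[1+o(1)]S_0$. However, suppose that the quanta
are drawn independently from their marginal distributions, with a blank
counted as zero energy. The mean of the last expression is then
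$4\pi(\sum_i\E\omega_i)^2-4\pi\sum_i(\E\omega_i)^2$, which is again
$[1+o(1)]S_0$. Thus the leading term of Eq.~(\ref{zhang}) is present without
any correlation. The reason is that the denominator assigns the initial
spectrum to every quantum, so that the predictable heating of the black hole
is counted as correlation. With the true marginals, the result is the first
line of Eq.~(\ref{total}).

\section{Summary and Discussions}
\label{Sec5}

In the present work, the total correlation of Hawking radiation as tunneling
has been calculated for the modified black holes of gravity's rainbow. While a
fixed fraction of the area remains, the relative variance of the mass is of
order $1/S_0$. Each of the roughly $S_0$ quanta then adds a correlation of
order $1/S_0$, and the sum is the finite function (\ref{bulk}). Almost all of
the total (\ref{total}) is produced near the mass $M_*$, where different
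histories have masses that differ by a factor of order unity. Of order $M_*^2$
quanta are emitted there, and each adds a correlation of order unity. This
explains the powers $S_0^{1/2}$ and $S_0^{2/3}$.

The scale $M_*$ is far above the Planck mass. Accordingly, neither result
depends on the rainbow functions, on the choice of the probe energy, on the
logarithmic term in the entropy, or on the stopping mass in the range
(\ref{cut}). The stage below $M_c$ has not been modeled. If it is recorded as
one further outcome with $n$ possible values, it adds at most $\ln n$ to the
total correlation. This leaves Eq.~(\ref{total}) unchanged when
$\ln n=o(M_*^2)$. Some finite resolution is needed at that stage, because an
infinitely precise value of the residual mass would be fixed exactly by the
earlier energies.

The scope of the results is that of the tunneling rates. We have assumed a
neutral, non-rotating black hole and a leading spectrum which depends only on
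$M\omega$. Mass thresholds, recoil and the bunching of overlapping wave
packets are not included. Also, the record contains probabilities and no
phases. Therefore our results do not exclude unitary evaporation, in which the
information may reside in quantum coherences. They do settle the question for
the probabilities themselves: for every rate of the form (\ref{rate}), the
correlations are nonzero, and their ratio to the black hole entropy tends to
zero as $S_0^{-1/2}$ or $S_0^{-1/3}$.

\end{document}
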